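# Locally Edge-Private Subgraph Counting with Malicious Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local differential privacy hides each user's connections behind noise, and the same noise hides false reports. We determine, up to logarithmic factors, how accurately subgraphs can be counted when $m$ of the $n$ users are malicious. For every fixed pattern on $k$ vertices and every fixed privacy level, the minimax error is $n^{k-2}(m\sqrt n+m^2)$, with a phase transition near $m=\sqrt n$. Two rounds attain this rate. The lower bound holds for any number of rounds, even if the malicious users only falsify their inputs. For such attacks we obtain the exact order, including the logarithm, over almost all of the first phase. For edge counts we also determine the dependence on the privacy level. Finally, allowing the analyst to abort reduces the term $m\sqrt n$ to $\sqrt{mn}$.

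## 1. Introduction.

Many networks can be observed only by asking their members. Each member knows its own connections and may not trust the analyst with them. Local edge differential privacy lets every member randomize its replies before sending them. The analyst then has to tell legitimate noise from deliberate falsehood.

When all users are honest, the accuracy of subgraph counting is well understood. Imola, Murakami and Chaudhuri (2021) studied stars and triangles. Eden et al. (2023) proved that triangle counts require error $\Omega(n^2)$ in one round and $\Omega(n^{3/2})$ with interaction. Chen and Peng (2026) showed that the optimal error for a pattern on $k$ vertices is $n^{k-3/2}$, and attained it in two rounds by cancelling the terms linear in the noise. Their estimator adds up the users' second-round replies, so one dishonest user can move it arbitrarily.

Less is known when users misbehave. Cheu, Smith and Ullman (2021) showed that locally private protocols for tabular data are inherently easy to manipulate. Imola, Roy Chowdhury and Chaudhuri (2022) observed that in a network every edge has two witnesses. They used this to estimate individual degrees, or expose their owners, with error about $(m+\sqrt n)/\varepsilon$ when $m$ users are malicious. He et al. (2025) developed attacks on degree centrality and clustering coefficients. Han et al. (2026) attacked five triangle-counting protocols, found the available defenses insufficient, and called for robust mechanisms for subgraph counting. To our knowledge, the optimal error has remained unknown even for edges and triangles.

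We resolve this problem up to logarithmic factors. Our contributions are the following.

- First, we give a polynomial-time two-round protocol with error $O\{n^{k-2}(m\sqrt{n\log n}+m^2)\}$ against arbitrary attacks. The trivial bound on the influence of $m$ vertices is $mn^{k-1}$.
- Second, we prove a matching lower bound, up to a factor $\log^2n$, for protocols with any number of rounds. For edge counts the two bounds also match in $\varepsilon$.
- Third, when the attackers only falsify their inputs, we show that the lower bound has the exact order, including its factor $\log^{-3/2}m$.
- Lastly, we construct a protocol that may abort and is polynomially more accurate than any protocol that must answer.

Section 2 defines the model. Section 3 presents the estimators and the minimax rates, and Section 4 treats protocols that may abort. All proofs are in the Appendix.

*Notation.* We write $[n]=\{1,\dots,n\}$ and $\lambda=m+\sqrt{n\log n}$. The symbols $\lesssim$, $\asymp$ and $O_{\rm p}$ refer to large $n$, uniformly over graphs, attacks and $1\le m\le n$. Constants may depend on the pattern, and on $\varepsilon$ when it is declared fixed. "With high probability" means with probability $1-O(1/n)$. We write $\mathrm{Lap}(b)$ for an independent Laplace variable with scale $b$.

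## 2. Local edge privacy with corrupted users.

### 2.1. Definition.

Let $A$ be the adjacency matrix of a simple graph on $[n]$. User $i$ knows row $A_i$. In each round the analyst broadcasts a query and the users reply. If the users follow the protocol with rows $x_1,\dots,x_n$, the transcript $\mathsf t$ has a density $Q_0(\mathsf t)\prod_iQ_i(\mathsf t,x_i)$. Here $Q_i$ is the conditional density of the replies of user $i$ given the queries.

**Definition 1.** A protocol is *$\varepsilon$-private* if $Q_i(\mathsf t,x)\le e^\varepsilon Q_i(\mathsf t,x')$ for all $i$ and $\mathsf t$ and all binary rows $x,x'$ that differ in one entry.

Protecting an edge jointly at both endpoints changes $\varepsilon$ by a factor of two. We use Laplace noise and debiased *randomized response* (Warner, 1965). With budget $\varepsilon$, the latter flips a bit $x$ with probability $(1+e^\varepsilon)^{-1}$ to obtain $\tilde x$, and releases
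$$Z=\frac{(e^\varepsilon+1)\tilde x-1}{e^\varepsilon-1}.$$
Then $\mathbb EZ=x$, and $|Z|\lesssim1/\varepsilon$ for bounded $\varepsilon$. The analyst replaces any illegal reply by a fixed legal one.

### 2.2. Attacks and risk.

An *attack* corrupts a set $S$ of at most $m$ users before the protocol starts. The analyst knows $m$ but not $S$. Corrupted users know $A$ and may send anything, after seeing all messages so far, including the honest replies of the current round.

The attack is *simultaneous* if they reply without seeing the honest replies of the current round. It is an *input attack* if each corrupted user replaces its row by a fixed binary vector and then follows the protocol.

Fix a graph $H$ with $k\ge2$ vertices, none isolated. For a symmetric matrix $X$, let
$$T_H(X)=\sum_{\phi}\prod_{uv\in E(H)}X_{\phi(u)\phi(v)},$$
where $\phi$ ranges over injections $V(H)\to[n]$. Thus $T_H(A)$ is $|\mathrm{Aut}(H)|$ times the number of copies of $H$.

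Let $R_H=R_H(n,m,\varepsilon)$ be the infimum of all $r$ such that some $\varepsilon$-private protocol estimates $T_H(A)$ within $r$, with probability at least $0.9$, for every graph and every attack. Define $R_H^{\rm in}$ in the same way for input attacks.

## 3. Robust estimation of subgraph counts.

### 3.1. Reduction to a linear query.

Products of debiased bits are unbiased, and their errors can be sorted by the noise factors they contain; see Eden et al. (2023) and Chang et al. (2024). We expand $T_H$ around a noisy pilot and estimate the linear term in a later round, as Chen and Peng (2026) do. The new difficulty is that corrupted users help to build the pilot. We therefore screen it first. No reduction is needed for $k=2$, so let $k\ge3$.

In the first round, every user releases its row by randomized response with budget $\varepsilon/2$. This gives a matrix $Z$. Put $X^0=(Z+Z^\top)/2$ and $D=Z-Z^\top$, and let $D_i$ be row $i$ of $D$. We flag users by one of two rules, in which $C_1$ is a large constant.

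*Rule I.* Flag $i$ if
$$\sum_U\max_{U'\subset U}\Big|\sum_{j\notin U\cup\{i\}}D_{ij}\prod_{u\in U'}X^0_{ju}\Big|>C_1n^{k-2}\lambda,\tag{3.1}$$
where $U$ ranges over the $(k-2)$-subsets of $[n]\setminus\{i\}$.

*Rule II.* For a $(k-3)$-subset $U\not\ni i$, subsets $U_1,U_2\subset U$ and $e\in\{0,1\}$, define
$$M_{jl}=(X^0_{jl})^e\prod_{u\in U_1}X^0_{ju}\prod_{u\in U_2}X^0_{lu}$$
for distinct $j,l\notin U\cup\{i\}$, and $M_{jl}=0$ otherwise. These matrices form a family $\mathcal M_i$ that is closed under transposition. Flag $i$ if some $M\in\mathcal M_i$ has $|MD_i|_\infty>C_1\lambda$ or $|D_i^\top MD_i|>C_1\lambda^2$.

The pilot is $X_{ij}=X_{ji}=Z_{ji}$ if $i$ is flagged and $j$ is not. On all other pairs, $X=X^0$. Let $g_{ij}$ be half the derivative of $T_H$ at $X$ with respect to the pair $\{i,j\}$, and write
$$T_H(A)=T_H(X)+\sum_{i\ne j}g_{ij}(A_{ij}-X_{ij})+\mathrm{Rem}.\tag{3.2}$$

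**Proposition 1.** *Fix $H$ and $\varepsilon$.*

*(a) Under Rule I and any attack, $\mathrm{Rem}=O_{\rm p}(n^{k-2}m\lambda)$.*

*(b) Under Rule II and any simultaneous attack, $\mathrm{Rem}=O_{\rm p}\{n^{k-2}(\sqrt n+m^2)\}$.*

The weights $g_{ij}$ are public and satisfy $|g_{ij}|\lesssim n^{k-2}$. After rescaling, it remains to estimate a *linear query*
$$q=\sum_id_i,\qquad d_i=\sum_ja_{ij},\qquad a_{ij}=w_{ij}A_{ij},$$
with public symmetric weights $w_{ij}\in[-1,1]$.

### 3.2. Robust linear queries.

With budget $\varepsilon$, user $i$ sends $\tilde d_i=d_i+\mathrm{Lap}(2/\varepsilon)$ and a fresh randomized response $Z_i$ with budget $\varepsilon/2$. Put $y_{ij}=w_{ij}Z_{ij}$. Below, $C_2$ is a large constant.

The *clipped estimator* projects each $\tilde d_i$ onto the interval $\sum_jy_{ji}\pm C_2\lambda/\varepsilon$ and adds the results. This adapts the consistency checks of Imola, Roy Chowdhury and Chaudhuri (2022).

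The *search estimator* considers pairs $(S',a')$, where $|S'|\le m$ and $a'$ is symmetric with entries in $[-1,1]$. For $i\notin S'$, put $N_{ij}=y_{ij}-a'_{ij}$ and $\zeta_i=\tilde d_i-\sum_ja'_{ij}$. Both are zero for $i\in S'$. Call the pair admissible if
$$\max\Big(\|N\|_{\rm op},\ \max_j\Big|\sum_iN_{ij}\Big|,\ |\zeta|_\infty,\ \Big|\sum_i\zeta_i\Big|\Big)\le\Lambda:=\frac{C_2\sqrt{n\log n}}{\varepsilon}.$$
The estimator returns $\sum_{i,j}a'_{ij}$ for any admissible pair, and zero if there is none.

**Proposition 2.** *Let $\varepsilon\le\varepsilon_0$ for a fixed $\varepsilon_0$. Under any attack, the clipped estimator has error $O_{\rm p}(m\lambda/\varepsilon)$, and the search estimator has error $O_{\rm p}(m^2+m\sqrt{n\log n}/\varepsilon)$.*

### 3.3. Minimax rates and phase transition.

**Theorem 1.** *Fix $H$ and $\varepsilon>0$. For $1\le m\le n$,*
$$n^{k-2}\Big\{m^2+\frac{m\sqrt n}{\log^{3/2}(2m)}\Big\}\lesssim R_H^{\rm in}\le R_H\lesssim n^{k-2}\big\{m^2+m\sqrt{n\log n}\big\}.$$
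*The upper bound is attained in two rounds and polynomial time.*

**Theorem 2.** *Let $H=K_2$, fix $\varepsilon_0$, and suppose that $\sqrt{(\log n)/n}\le\varepsilon\le\varepsilon_0$. For $1\le m\le n$,*
$$m^2+\frac{m\sqrt n}{\varepsilon\log^{3/2}(2m)}\lesssim R^{\rm in}_{K_2}\le R_{K_2}\lesssim m^2+\frac{m\sqrt{n\log n}}{\varepsilon}.$$
*The upper bound is attained in one round.*

**Theorem 3.** *Fix $H$ and $\varepsilon>0$. If $\log^8n\le m\le\sqrt n/\log^5n$, then*
$$R_H^{\rm in}\asymp n^{k-2}\,\frac{m\sqrt n}{\log^{3/2}m}.$$

**Remark 1.** (a) For triangles the rate is $mn^{3/2}+m^2n$ up to logarithms. The second term comes from edges with no honest witness. The first comes from disputed edges, for which the analyst cannot determine who is lying.

(b) The bounds in Theorem 1 agree up to constants when $m\ge\sqrt{n\log n}$. For smaller $m$ and unrestricted attacks, a factor of at most $\log^2n$ remains between them. In particular, forging replies is at most this much more harmful than falsifying inputs.

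(c) In Theorem 2 the term $m^2$ is not amplified by $1/\varepsilon$. Hence the edge density can be estimated consistently whenever $m=o(n)$, throughout the stated range of $\varepsilon$. In contrast, about $\varepsilon n$ corrupted users defeat one-round estimation of a mean of bits (Cheu, Smith and Ullman, 2021). We do not claim that the search estimator is computationally efficient.

## 4. Extension to protocols that may abort.

A protocol that may abort has error $r$ if two conditions hold. It aborts with probability at most $0.1$ when $S=\emptyset$. Under every attack considered, it returns a value with error above $r$ with probability at most $0.1$.

Our protocol for a linear query makes users commit to block sums before they are challenged, in the spirit of the sum-check protocol of Lund et al. (1992). Fix $\varepsilon$. Add isolated users, simulated by the analyst, so that $n=2^L$. Let $K_t=n/2^t$, choose $t_*$ with $m\le K_{t_*}<2m$, and put
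$$\omega_t=\min\{(1+|t-t_*|)^2,\,L+1\},\qquad \tau=C_3\log^2n,$$
where $C_3$ is a large constant. Note that $\sum_{t=0}^L\omega_t^{-1}\le4$. For a block $G\subset[n]$, write $a_{jG}=\sum_{i\in G}a_{ji}$.

**Algorithm 1.** Every user first sends $\tilde d_j=d_j+\mathrm{Lap}(3/\varepsilon)$. Then, for $t=0,\dots,L$:

1. The analyst announces a partition $\mathcal P_t$ into $K_t$ blocks. The blocks of $\mathcal P_0$ are singletons. For $t\ge1$, the blocks of $\mathcal P_{t-1}$ are merged along a fresh uniformly random perfect matching.
2. User $j$ sends $y^t_{jG}=a_{jG}+\mathrm{Lap}\{3(L+1)/\varepsilon\}$ for every $G\in\mathcal P_t$.
3. The analyst announces independent $s_G\sim\mathrm{Unif}[-1,1]$ for $G\in\mathcal P_t$. User $j$ sends $v^t_j=\sum_Gs_Ga_{jG}+\mathrm{Lap}(12\omega_t/\varepsilon)$.

At the end, the analyst returns $\sum_j\tilde d_j$ if all the following checks hold, and aborts otherwise.

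- (i) $|y^0_{jG}|\le\tau$ and $|\tilde d_j-y^L_{j,[n]}|\le\tau$. Also $|y^t_{jG}-y^{t-1}_{jG'}-y^{t-1}_{jG''}|\le\tau$ whenever $G$ is formed by merging $G'$ and $G''$.
- (ii) $|v^t_j-\sum_Gs_Gy^t_{jG}|\le\tau\sqrt{K_t}$.
- (iii) $|\sum_jv^t_j-\sum_Gs_G\sum_{i\in G}\tilde d_i|\le C_3\omega_t^2\sqrt n$.

Each of the three kinds of reply uses at most $\varepsilon/3$ of the privacy budget.

**Theorem 4.** *Fix $H$ and $\varepsilon>0$. There is an $\varepsilon$-private protocol that may abort, uses $O(\log n)$ rounds, and has error*
$$O\{n^{k-2}(\sqrt{mn}+m^2\log^4n)\}$$
*against simultaneous attacks. For $H=K_2$ this holds against all attacks. Every protocol that may abort has error $\gtrsim n^{k-2}m(m-1)$.*

**Remark 2.** For $m\approx n^{1/3}$, aborting improves on the lower bound of Theorem 1 by a factor of about $n^{1/6}$. Theorem 4 is optimal up to logarithms when $m\ge n^{1/3}$. We do not know whether its term $\sqrt{mn}$ is necessary for smaller $m$.

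## Appendix.

Besides Hoeffding's inequality, we use two facts about independent, centered, bounded random variables.

- If they form a vector $v$ and $M$ has zero diagonal, then $|v^\top Mv|\lesssim\|M\|_{\rm F}\log n$ with probability $1-n^{-c}$, for any fixed $c$ (Rudelson and Vershynin, 2013).
- An $n\times n$ matrix of such variables, symmetric or not, has operator norm $O(\sqrt n)$ with high probability (Vershynin, 2018, Section 4.4).

### A. Proof of Proposition 1.

Put $\Delta=X-A$. Expanding $T_H(X-\Delta)$ gives
$$\mathrm{Rem}=\sum_{J\subset E(H),\,|J|\ge2}(-1)^{|J|}\sum_\phi\prod_{e\in J}\Delta_{\phi(e)}\prod_{e\notin J}X_{\phi(e)}.$$
All factors are bounded. We show below that, with high probability, no honest user is flagged. We may therefore compute with $X^0$ in place of $X$ on honest pairs. There the errors are independent and centered.

Fix $J$. Maps $\phi$ that hit $S$ at least twice contribute $O(m^2n^{k-2})$.

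Consider the maps that avoid $S$. The product of the terms for $\phi$ and $\phi'$ has mean zero unless $\phi(J)\subset\phi'(E(H))$. Since $J$ covers at least three vertices, only $O(n^{2k-3})$ pairs of maps remain. These maps thus contribute $O_{\rm p}(n^{k-3/2})$.

It remains to fix $u\in V(H)$ and $i\in S$, and to bound the sum $\Sigma_i$ over maps with $\phi(u)=i$ and all other images honest. Let $v^\circ$ denote a vector $v$ with its coordinates in $S$ set to zero. Define
$$W_i=(Z_{ji}-A_{ij})_j^\circ,\qquad E_i=(Z_{ij}-A_{ij})_j^\circ.$$
Then $D_i^\circ=E_i-W_i$. Moreover, $\Delta_i^\circ=W_i$ if $i$ is flagged, and $\Delta_i^\circ=W_i+D_i^\circ/2$ otherwise.

#### A.1. Part (a).

Let $v=D_i^\circ$ for honest $i$, and $v=W_i$ for $i\in S$. Its entries are independent, centered, and independent of $X^0$ on honest pairs avoiding $i$. With high probability, therefore,
$$\Big|\sum_{j\notin S\cup U\cup\{i\}}v_j\prod_{u'\in U'}X^0_{ju'}\Big|\lesssim\sqrt{n\log n}$$
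for all $i$, all honest sets $U$ in (3.1), and all $U'\subset U$.

Corrupted indices $j$ change each inner sum in (3.1) by $O(m)$. The $O(mn^{k-3})$ sets $U$ that meet $S$ contribute $O(n)$ each. So no honest user is flagged. For $i\in S$, flagged or not, the left side of (3.1) with $\Delta_i^\circ$ in place of $D_i$, restricted to honest $U$, is $O(n^{k-2}\lambda)$.

Suppose that every edge of $J$ contains $u$. Choose $uv\in J$, fix the images of all vertices except $v$, and sum over $\phi(v)$. This gives a bounded multiple of one of the inner sums just considered. Hence $|\Sigma_i|\lesssim n^{k-2}\lambda$.

Otherwise, choose $vv'\in J$ avoiding $u$, and sum first over $\phi(v)$ and $\phi(v')$. This is a bilinear form of the honest block of $\Delta$ in two vectors with bounded entries. It is $O(n^{3/2})$ by the operator norm bound, so $|\Sigma_i|\lesssim n^{k-3/2}$. Summing over $i\in S$ proves (a).

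#### A.2. Part (b).

Condition on the corrupted replies, which are independent of the honest noise. Every $M\in\mathcal M_i$ is independent of row $i$ and column $i$ of $Z$.

Call $v$ *regular* if $|Mv|_\infty\lesssim\lambda$ and $|v^\top Mv|\lesssim\lambda^2$ for all $M\in\mathcal M_i$. Changing $m$ coordinates by bounded amounts preserves regularity, with larger constants. With high probability, the following hold:

- $D_i^\circ$ is regular for every honest $i$;
- $W_i$ is regular for every $i\in S$;
- $|W_i^\top ME_i|\lesssim\sqrt{n\log n}\,|ME_i|_\infty$ for every $i\in S$ and $M\in\mathcal M_i$.

In particular, no honest user is flagged.

If $i\in S$ is unflagged, then $E_i-W_i$ is regular. Hence $|ME_i|_\infty\lesssim\lambda$, and both $W_i^\top ME_i$ and $E_i^\top MW_i$ are $O(\lambda^2)$. Since $\Delta_i^\circ=(E_i+W_i)/2$, we obtain
$$|\Delta_i^{\circ\top}M\Delta_i^\circ|\lesssim\lambda^2.$$
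For flagged $i$ this holds because $\Delta_i^\circ=W_i$.

Suppose that every edge of $J$ contains $u$. Choose two edges $uv,uv'\in J$ and sum first over $\phi(v)$ and $\phi(v')$. This gives a bounded multiple of such a quadratic form, so $|\Sigma_i|\lesssim n^{k-3}\lambda^2$.

Otherwise, $J$ has an edge avoiding $u$. Each of the two candidates for $\Delta_i^\circ$ is independent of the noise on honest pairs. For either candidate, two terms of $\Sigma_i$ have a product of mean zero unless their maps share two honest images. The second moment is therefore $O(n^{2k-4})$, and these terms contribute $O_{\rm p}(mn^{k-2})$ over all $i\in S$.

Finally, $m\lambda^2/n\lesssim m^2+\log^2n$. This proves (b). $\square$

### B. Proof of Proposition 2 and the upper bounds in Theorems 1 and 2.

With high probability, $|\sum_jy_{ji}-d_i|\lesssim\lambda/\varepsilon$ for all $i$, and $|\tilde d_i-d_i|\lesssim(\log n)/\varepsilon$ for all honest $i$. No honest reply is then clipped, and each corrupted one errs by $O(\lambda/\varepsilon)$ after clipping. The honest errors sum to $O_{\rm p}(\sqrt n/\varepsilon)$. This proves the first claim.

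The true pair $(S,a)$ is admissible with high probability. Let $(S',a')$ be admissible too, and put $U=S\cup S'$. The residuals of either pair satisfy
$$\Big|\sum_{i\notin U}\zeta_i\Big|\le(m+1)\Lambda,\qquad \Big|\sum_{i\notin U,\,j\in U}N_{ij}\Big|\le|U|\Lambda+|U|\,\|N\|_{\rm op}\le4m\Lambda.$$
Split $\sum_{i,j}(a_{ij}-a'_{ij})$ into the rows outside $U$, the block $U\times U^c$, and the block $U\times U$. The first bound controls the first part. By symmetry, the second bound controls the second part. The third part is at most $8m^2$. This proves the second claim and the upper bound in Theorem 2.

For Theorem 1, combine (3.2), Proposition 1(a) and the clipped estimator with budget $\varepsilon/2$. $\square$

### C. Proof of the lower bounds.

The following lemma rests on the simulation of interactive protocols by randomized response, due to Kairouz, Oh and Viswanath (2015).

**Lemma 1.** *Suppose that all users follow an $\varepsilon$-private protocol. Let their rows be fixed, except for one entry in each of at most $N$ rows. Given $a$, flip these entries independently with probability $a$. The transcript laws for $a\sim\mu$ and $a\sim\nu$ satisfy*
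$$4\,\mathrm{TV}^2\le\sum_{s\ge1}\frac{(N\kappa^2)^s}{s!}(\mathbb E_\mu a^s-\mathbb E_\nu a^s)^2,\qquad\kappa=2\sinh(\varepsilon/2).$$

*Proof.* Index the two possible rows of user $j$ by $x_j\in\{0,1\}$, and put
$$\tilde Q_j(\mathsf t,z)=\frac{e^\varepsilon Q_j(\mathsf t,z)-Q_j(\mathsf t,1-z)}{e^\varepsilon-1}\ge0.$$
These are affine combinations of the original factors. Replacing each $Q_j$ by $\tilde Q_j$ therefore still gives a probability density. Also $Q_j(\mathsf t,x_j)=\mathbb E\tilde Q_j(\mathsf t,z_j)$, where $z_j$ is $x_j$ flipped with probability $(1+e^\varepsilon)^{-1}$. So the transcript is a randomized function of $(z_j)$.

Relative to $a=0$, the likelihood ratio of $(z_j)$ is $\prod_j(1+a\kappa\xi_j)$, where the $\xi_j$ are independent with mean zero and variance one. Expand the difference of the two mixtures in the orthonormal products of the $\xi_j$, and bound its $L^1$ norm by its $L^2$ norm. $\square$

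#### C.1. Two elementary bounds.

Take $|S|=m$. Compare the complete graph with the graph obtained by deleting all edges inside $S$, and let the corrupted users act on complete rows. The transcripts have the same law, while the values of $T_H$ differ by $\gtrsim m(m-1)n^{k-2}$. The first execution is an honest one, so this also proves the lower bound in Theorem 4.

Next let $H=K_2$, and corrupt one user, who acts on an empty row. Join every other user to it independently with probability $a$. Compare $a=0$ with $a=c/(\kappa\sqrt n)$ for a small constant $c$. Lemma 1 makes the transcripts close in total variation. The edge counts differ by $\gtrsim\sqrt n/\varepsilon$ with probability tending to one.

This proves Theorem 2 for bounded $m$. From now on, $m$ exceeds a large constant.

#### C.2. Matching moments.

Moment matching by polynomial interpolation is a standard device; see Wu and Yang (2016). Put
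$$N=\lfloor n/2\rfloor,\quad K=\lceil2\log m\rceil,\quad\kappa=2\sinh\varepsilon,\quad h=\frac{\sqrt K}{e\kappa\sqrt N},\quad r=\frac{mh}{400NK^2}.$$
The assumptions on $\varepsilon$ give $1/N\le h\le1$.

Let $\ell_0,\dots,\ell_K$ be the Lagrange polynomials for the nodes $x_s=hs^2/K^2$. Since $0<r<x_1$, we have $\ell_0(r)>0$. For $s\ge1$,
$$|\ell_s(r)|\le\frac r{x_s}\prod_{j\in[K]\setminus\{s\}}\frac{j^2}{|j^2-s^2|}=\frac r{x_s}\cdot\frac{2(K!)^2}{(K-s)!(K+s)!}\le\frac{2r}{x_s}.$$
Hence $\sum_{s\ge1}|\ell_s(r)|\le4rK^2/h=m/(100N)$.

Let $\mu$ and $\nu$ be the probability measures proportional to
$$\sum_{s}\ell_s(r)^+\delta_{x_s}\qquad\text{and}\qquad\delta_r+\sum_s\ell_s(r)^-\delta_{x_s}.$$
The two normalizing constants are equal and at least one. The first $K$ moments agree, and
$$\mathbb E_\mu a\le2Kr,\qquad|\mathbb E_\mu a^s-\mathbb E_\nu a^s|\le\frac{m}{50N}\,h^s\quad(s\ge1).\tag{C.1}$$
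Write $\nu$ as the law of $r+(1-r)a'$ with $a'\sim\nu'$. Both $\mu$ and $\nu'$ are supported on $[0,h]$ and put mass at most $m/(100N)$ away from zero.

#### C.3. Two models of disputed edges.

Take $N$ left and $N$ right vertices, leaving any remaining vertex isolated. Define the model $\mathcal M(p,\mu_1,\mu_2)$ as follows.

1. Draw an $N\times N$ matrix $F$ with independent Bernoulli$(p)$ entries.
2. Independently draw $a_i\sim\mu_1$ for each right vertex $i$, and $b_j\sim\mu_2$ for each left vertex $j$.
3. Obtain $B^{\rm L}$ from $F$ by turning each zero in column $i$ into a one with probability $a_i$.
4. Obtain $B^{\rm R}$ from $F$ by turning each one in row $j$ into a zero with probability $b_j$.

Left users act on the rows of $B^{\rm L}$, and right users on the columns of $B^{\rm R}$. The true graph has the binary biadjacency matrix $B^{\rm L}+B^{\rm R}-F$. Every vertex whose rate is zero acts on its true row. So this is an input attack by the vertices with positive rates.

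Put $p=(1-r)/(2-r)$, and consider
$$\mathcal M_+=\mathcal M(p,\mu,\nu'),\qquad\mathcal M_-=\mathcal M(1-p,\nu',\mu).$$
In either model, more than $m$ users are corrupted with probability at most $1/50$, by Markov's inequality.

Take any $\varepsilon$-private protocol. Extend it by asking each left user for its row sum plus $\mathrm{Lap}(1/\varepsilon)$. The extended protocol is $2\varepsilon$-private. We claim that its transcripts under $\mathcal M_+$ and $\mathcal M_-$ are within $1/50$ in total variation.

In $\mathcal M_+$, change the law of the $a_i$ from $\mu$ to $\nu$, one index at a time. At step $i$, condition on $F$, $B^{\rm R}$ and all columns of $B^{\rm L}$ except the $i$th. What remains random is at most one entry for each left user, so Lemma 1 applies. Since $N\kappa^2h^2=K/e^2$, (C.1) bounds the distance for this step by
$$\frac m{100N}\Big(\sum_{s>K}e^{-s}\Big)^{1/2}\le\frac1{100N}.$$
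Thus $\mathcal M_+$ is within $1/100$ of $\mathcal M(p,\nu,\nu')$. In the same way, $\mathcal M_-$ is within $1/100$ of $\mathcal M(1-p,\nu',\nu)$.

These two intermediate models give exactly the same law to $(B^{\rm L},B^{\rm R})$. To see this, perform the changes at the common rate $r$ first. Because $(1-p)(1-r)=p$, in both models the pairs $(B^{\rm L}_{ji},B^{\rm R}_{ji})$ are then independent, with values
$$(0,0),\ (1,0),\ (1,1)\qquad\text{and probabilities}\qquad p,\ (1-p)r,\ p.$$
In both models, the remaining changes use independent rates drawn from $\nu'$ on each side. This proves the claim.

Let $Y$ be the number of entries deleted in forming $B^{\rm R}$. It equals the sum of the entries of $B^{\rm L}$ minus the true number of edges. The first moments of $\mu$ and $\nu$ agree, so
$$\gamma:=\mathbb E_-Y-\mathbb E_+Y=N^2(1-p)r\asymp\frac{m\sqrt n}{\varepsilon\log^{3/2}m}.$$
The deletion counts of different rows are independent. By (C.1), in both models,
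$$\mathrm{Var}(Y)\le N(N+N^2h)\cdot2Kr\lesssim\frac{K^3}{m}\gamma^2.$$
The added replies estimate the sum of $B^{\rm L}$ with error $O_{\rm p}(\sqrt n/\varepsilon)$. For large $m$, both this error and the standard deviation of $Y$ are small fractions of $\gamma$.

Suppose that the original protocol had error at most $\gamma/4$. We could then estimate $Y$ and identify the model with probability at least $0.8$ in each case. This contradicts the claim, and proves the lower bound in Theorem 2.

#### C.4. General patterns.

Let $A$ have $n_0=\lfloor n/2\rfloor$ vertices, and put $b_0=\lfloor n/(2k)\rfloor$. For $b\in\{0,b_0,\dots,kb_0\}$, form $A^{(b)}$ by adding $b$ vertices joined to each other and to all vertices of $A$. Then add isolated vertices to reach size $n$. With $(b)_s$ denoting a falling factorial,
$$T_H(A^{(b)})=\sum_{U\subset V(H)}(b)_{k-|U|}\,T_{H[U]}(A).$$
This is a polynomial of degree $k$ in $b$. Its coefficient of $(b)_{k-2}$ is $|E(H)|\,T_{K_2}(A)$ plus a known number.

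That coefficient is the $(k-2)$th forward difference at zero, divided by $(k-2)!$. By Lagrange interpolation, it is a linear combination of the $k+1$ values above with weights $O(n^{2-k})$.

Run a protocol for $H$ a constant number of times on each $A^{(b)}$, with the analyst simulating the new vertices, and take medians. An input attack on $A$ induces an input attack on every run. Hence, for a constant $C$ depending on $H$,
$$R_{K_2}^{\rm in}\{n_0,\min(m,n_0),C\varepsilon\}\lesssim n^{2-k}R_H^{\rm in}(n,m,\varepsilon).$$
The lower bound in Theorem 1 now follows from Theorem 2. $\square$

### D. Proof of Theorem 3.

By Theorem 1 and Proposition 1(b), it suffices to answer a linear query with error $O_{\rm p}(m\sqrt n/\log^{3/2}m)$. Treating positive and negative weights separately, assume $w_{ij}\in[0,1]$. We make a constant number of releases, each with a constant share of the budget. Let $B_i$ be the row on which user $i$ acts.

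#### D.1. Screening.

Let $\delta_i=\#\{j:B_{ij}\ne B_{ji}\}$. For honest users, $\delta_i\le m$. From randomized responses $Z$, the statistic $\sum_j(Z_{ij}+Z_{ji}-2Z_{ij}Z_{ji})$ estimates every $\delta_i$ within $O(\lambda)$ with high probability. Remove the users whose estimate exceeds a large multiple of $\lambda$. With high probability all of them are corrupted.

The pairs involving removed users contribute a quantity that we estimate with error $O_{\rm p}(\sqrt n+m^2)$. To do so, ask each remaining user for its weighted sum over the removed users, with Laplace noise.

Now restrict attention to the remaining users. They satisfy $\sum_i\delta_i\lesssim m\lambda$. Define the nonnegative quantities
$$c_i=\sum_jw_{ij}B_{ij}(B_{ij}-B_{ji}),\qquad c_i'=\sum_jw_{ij}(B_{ij}-1)(B_{ij}-B_{ji}).$$
Then
$$q=\sum_{i,j}w_{ij}B_{ij}+\sum_{i\notin S}c_i-\sum_{i\notin S}c_i'+O(m^2).$$
The first sum is estimated within $O_{\rm p}(\sqrt n)$ by Laplace noise. We treat the second. The third is identical, with $Z_{ij}-1$ in place of $Z_{ij}$.

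#### D.2. Group sums.

Collect fresh randomized responses $Z$, and assign the users independently and uniformly to $K=\lceil m^{3/2}\rceil$ groups. Put
$$\theta_G=\sum_{i\in G}\sum_jw_{ij}Z_{ij}(B_{ij}-B_{ji}).$$
The vector $(\theta_G)$ is a sum of linear functions of the individual rows, each with public coefficients and bounded $\ell_1$ sensitivity. The analyst can therefore obtain $\theta_G+\xi_G$, where the $\xi_G$ are independent sums of $n$ variables $\mathrm{Lap}(b)$ and $b$ is constant. The analyst supplies the noise terms of removed users.

Let $\sigma=b\sqrt n$ and $\Gamma=c\log m$ for a small constant $c$. Define
$$\eta=\sigma\Gamma^{-3/2},\qquad f(x)=\eta\sin^2\sqrt{x/\eta}.$$
The function $f$ is entire. On $[-\eta,\infty)$ it satisfies $|f|\le2\eta$ and $|f(x)-x|\lesssim x^2/\eta$. A related construction, with Chebyshev polynomials, appears in Carpentier et al. (2021) for one-sided contamination.

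Each $\theta_G-\sum_{i\in G}c_i$ is a sum of $O(m\lambda)$ independent, centered, bounded terms. Since $\sqrt{m\lambda\log n}=o(\eta)$, all $\theta_G\ge-\eta$ with high probability.

Call a group *good* if it avoids $S$. The other groups contribute at most $2m\eta$ to $\sum_G|f(\theta_G)|$. An honest user lies in such a group with probability at most $m/K$. Hence
$$\mathbb E\Big|\sum_{G\text{ good}}\theta_G-\sum_{i\notin S}c_i\Big|\lesssim\frac{m^2\lambda}K+\sqrt{m\lambda},\qquad\mathbb E\sum_{G\text{ good}}\theta_G^2\lesssim\frac{m^2\lambda^2}K+m^2\lambda.$$
In the stated range of $m$, these are $O(m\eta)$ and $O(m\eta^2)$. Therefore
$$\sum_Gf(\theta_G)=\sum_{i\notin S}c_i+O_{\rm p}(m\eta).\tag{D.1}$$

#### D.3. Removing the noise.

Put $\tilde f=(1-b^2\,d^2/dx^2)^nf$. We have $|f(z)|\le\eta\exp\{2|\mathrm{Im}\sqrt{z/\eta}|\}$ and $(\mathrm{Im}\sqrt z)^2\le\mathrm{dist}\{z,[0,\infty)\}$. Thus $f$ and its derivatives grow subexponentially on the real line. Integration by parts against the Laplace density gives $\mathbb E\tilde f(\theta+\xi_G)=f(\theta)$.

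Bound $f^{(2s)}$ by Cauchy's estimate on a circle of radius $\sigma\sqrt{8s}$, and use $\binom nsb^{2s}(2s)!\le(2s\sigma^2)^s$. For real $x\ge-R$, where $R\ge0$, this yields
$$|\tilde f(x)|\le\eta e^{2\sqrt{R/\eta}}\sum_{s\ge0}4^{-s}e^{2(8s)^{1/4}\Gamma^{3/4}}\lesssim\eta\,e^{2\sqrt{R/\eta}+C\Gamma}.$$
The last step uses $2(8s)^{1/4}\Gamma^{3/4}\le s+C\Gamma$, with $C$ absolute.

Take $R=\eta+|\xi_G|$. We have $4\sqrt{|\xi_G|/\eta}\le2\Gamma^{1/2}|\xi_G|/\sigma+2\Gamma$, and $\mathbb Ee^{t|\xi_G|}\le2e^{2\sigma^2t^2}$ for $b^2t^2\le1/2$. So for $\theta\ge-\eta$,
$$\mathbb E\tilde f(\theta+\xi_G)^2\lesssim\eta^2e^{C'\Gamma}\le\eta^2\sqrt m,$$
where $C'$ is absolute and $c=1/(2C')$.

Given $(\theta_G)$, the estimator $\sum_G\tilde f(\theta_G+\xi_G)$ is thus unbiased for the left side of (D.1), with variance $O(K\eta^2\sqrt m)=O(m^2\eta^2)$. Since $m^2+\sqrt n\lesssim m\eta$, the theorem follows. $\square$

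### E. Proof of Theorem 4.

The lower bound was proved in Section C.1. By Proposition 1(b), it suffices to show that Algorithm 1 has error $O(\sqrt{mn}+m^2\log^4n)$ against any attack.

Honest users pass checks (i) and (ii) with high probability, by Laplace tail bounds. Their noise contributes a centered variable $N_t$ of variance $O(n\omega_t^2)$ to check (iii). By Chebyshev's inequality, for large $C_3$, all $|N_t|\le C_3\omega_t^2\sqrt n$ with probability at least $0.99$. In particular, an honest execution aborts with probability at most $0.02$.

For $G\in\mathcal P_t$, define
$$e^t_G=\sum_{j\in S}(y^t_{jG}-a_{jG}),\qquad\theta^t_G=e^t_G-\sum_{i\in G\cap S}(\tilde d_i-d_i).$$
Since $a$ is symmetric, the statistic in check (iii) equals
$$N_t+\sum_Gs_G\theta^t_G+\sum_{j\in S}\Big(v^t_j-\sum_Gs_Gy^t_{jG}\Big).$$
The vector $\theta^t$ is fixed before the $s_G$ are drawn. The variable $\sum_Gs_G\theta^t_G$ is then log-concave with variance $|\theta^t|_2^2/3$. A log-concave density is bounded by the reciprocal of its standard deviation (Lovász and Vempala, 2007, Lemma 5.5). Hence
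$$\mathbb P\Big(\Big|\sum_Gs_G\theta_G^t\Big|<c|\theta^t|_2/\omega_t\Big)\lesssim c/\omega_t.$$
Choose $c$ small and take a union bound over $t$. Outside an event of probability $0.02$, acceptance implies
$$|\theta^t|_2\le\rho_t:=C\omega_t(\omega_t^2\sqrt n+m\tau\sqrt{K_t})\quad\text{for all }t.$$

Call a block *bad* if it meets $S$, and *good* otherwise. Let $B_t$ be the sum of $e^t_G$ over the bad blocks of $\mathcal P_t$. There are at most $m$ bad blocks, and $e^t_G=\theta^t_G$ for good ones. On acceptance, check (i) gives $|B_0|\lesssim m^2\tau$ and
$$|B_{t+1}-B_t|\le I_t+m^2\tau,$$
where $I_t$ is the sum of $|\theta^t_G|$ over the good blocks that are merged with bad ones.

The matching is drawn after $\theta^t$ is fixed. It pairs a given good block with a bad one with probability at most $\min(1,2m/K_t)$. By the Cauchy–Schwarz inequality,
$$\begin{aligned}\mathbb E\sum_{t<L}I_t\,\mathbf 1\{|\theta^t|_2\le\rho_t\}&\le\sum_{t<L}\min(1,2m/K_t)\sqrt{K_t}\,\rho_t\\&\lesssim\sum_{t<L}\big(\omega_t^32^{-|t-t_*|/2}\sqrt{mn}+\omega_tm^2\tau\big)\\&\lesssim\sqrt{mn}+m^2\log^4n.\end{aligned}$$
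By Markov's inequality, outside a further event of probability $0.01$, acceptance implies $|B_L|\lesssim\sqrt{mn}+m^2\log^4n$.

Finally, check (i) gives $|\sum_{j\in S}(\tilde d_j-d_j)|\le|B_L|+m\tau$. The honest errors in $\sum_j\tilde d_j$ sum to $O_{\rm p}(\sqrt n)$. This completes the proof. $\square$
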